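\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Perc}{\mathrm{Perc}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the percolation phase transition\\ for the stationary voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $d\ge3$, the voter model on $\Z^d$ has one extremal stationary distribution
$\mu_\alpha$ for each density $\alpha\in[0,1]$. R\'ath and Valesin showed that site
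percolation under these strongly correlated measures has a non-trivial critical
density if $d\ge5$, and also if $d\ge3$ and the range of interaction is large.
We give a short, elementary proof of both results. It rests on one inequality for
the factorial moments of the number of 1's in a finite set, which is obtained by
stopping the dual random walks at their first collision.
\end{abstract}

\section{Introduction}

\subsection{Model and results}

Fix integers $d\ge3$ and $R\ge1$. In the voter model with range $R$
\cite{CS73,HL75}, every site of $\Z^d$ holds an opinion, 0 or 1. At rate one, a
site picks another site uniformly among those within $\ell^1$-distance $R$ and
adopts its opinion. If the initial opinions are independent and
Bernoulli($\alpha$), the law of the process converges to a stationary distribution
$\mu_\alpha$ on $\{0,1\}^{\Z^d}$. The measures $\mu_\alpha$ are translation
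invariant and ergodic, and they increase stochastically with $\alpha$; see
\cite[Chapter V]{Lig85}.

Let $\Perc$ be the event that $\{x:\xi(x)=1\}$ has an infinite nearest-neighbour
connected component, and let $\alpha_c=\sup\{\alpha:\mu_\alpha[\Perc]=0\}$. Thus
$\mu_\alpha[\Perc]$ equals 0 for $\alpha<\alpha_c$ and 1 for $\alpha>\alpha_c$. Our
purpose is to give a new proof of the two main theorems of \cite{RV17}.

\begin{theorem}[R\'ath and Valesin]\label{thm:high}
For every $d\ge5$ and every $R\ge1$ we have $0<\alpha_c<1$.
\end{theorem}

\begin{theorem}[R\'ath and Valesin]\label{thm:spread}
For $d\in\{3,4\}$ there is $R_0=R_0(d)$ such that $0<\alpha_c<1$ whenever $R\ge R_0$.
\end{theorem}

The proof also recovers their quantitative bound on annulus crossings, see
\eqref{eq:goal}. From the literature we need only the standard facts on the voter
model recalled here and in Section \ref{s:voter}, and planar duality for site
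percolation.

\subsection{Context}

Percolation under $\mu_\alpha$ was first considered in \cite{LS86,BLM87}. The
difficulty is that covariances decay only like $|x-y|^{2-d}$. The proof in
\cite{RV17} uses the renormalization scheme of R\'ath \cite{Ra15}, a variant of
that of Sznitman \cite{Sz12}, to reduce the problem to an estimate on coalescing
random walks started from a sparse set. Two methods are then used for this
estimate. For large $R$, the coalescing walks are compared with annihilating walks,
and a Green function bound from \cite{HHS03} is applied. For $d\ge5$, which takes
up most of that paper, a martingale concentration inequality shows that a walk
rarely makes itself easy to hit for the others, and a coupling then dominates the
number of coalescences by a sum of independent random variables.

The annihilation method was developed further in \cite{RV17b}, where $\alpha_c$ is
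shown to converge to the Bernoulli threshold as $R\to\infty$, and in
\cite{ASSV24}, where the same is done for fast stirring. Neither work gives a new
proof of Theorem \ref{thm:high}, and we know of no proof of it other than the
original one.

\subsection{Ideas and structure of proof}

Write $\xi(U)$ for the number of 1's in a finite set $U$, and
$(m)_k=m(m-1)\cdots(m-k+1)$. We replace both methods of \cite{RV17} by the
inequality
\begin{equation}\label{eq:intro}
\int(\xi(U))_k\dd\mu_\alpha\le\big(\alpha|U|+k\,\kappa(U)\big)^k,\qquad k\ge1,
\end{equation}
in which $\kappa(U)$ is defined in terms of a \emph{single} random walk, see
\eqref{eq:kappa}. The left-hand side is a sum over the starting points of $k$
coalescing walks. Because of this summation, the walk that is lost in the first
collision can be integrated out with a bound that does not depend on where the
others are. An induction on $k$ then gives \eqref{eq:intro}. We use it in two ways.
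\begin{itemize}
\item ($d\ge3$, $R$ large) A long path contains a sparse set $A$, taken from a
family whose size is exponential in $|A|$. With $k=|A|$, \eqref{eq:intro} shows
that $A$ is fully occupied with probability at most $(e(\alpha+\kappa(A)))^{|A|}$,
and $\kappa(A)$ is small when $R$ is large.
\item ($d\ge5$, any $R$) We condition on the configuration $T$ time units in the
past. Crossings of distant boxes are then contained in independent events, each
with probability at most of order $T^{-d/2}$ times the squared number of 1's
nearby. It remains to bound a moment of the total number of these 1's, and
\eqref{eq:intro} does so.
\end{itemize}

Several ingredients are borrowed, and we include their proofs. The renormalization
is that of \cite{Ra15}. The reduction to \eqref{eq:goal} is from \cite{RV17}. So is
the observation that, for $T$ somewhat smaller than $L^2$, a crossing at scale $L$
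requires either an unusually fast dual walk or two adjacent 1's whose dual walks
have not met by time $T$. Computing moments through the dual walks is classical,
see for instance \cite{Sa79}. The form of \eqref{eq:intro}, including the quantity
$\kappa$, parallels an exponential moment bound for super-Brownian motion
\cite[Section III.3]{Pe02}. Our contribution is \eqref{eq:intro} for the voter
model, together with the conditioning argument that reduces Theorem \ref{thm:high}
to it.

Sections \ref{s:prelim} and \ref{s:voter} contain random walk estimates and the
dual description of $\mu_\alpha$. Section \ref{s:first} reduces the theorems to
\eqref{eq:goal} and constructs the sparse sets. Section \ref{s:spread} proves
\eqref{eq:intro} and treats large $R$, and Section \ref{s:high} treats $d\ge5$.

\section{Notation and preliminary facts}\label{s:prelim}

\subsection{Notation}

Positive constants $c,C$ may change from line to line. They depend on $d$ only,
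and in particular not on $R$. We write $|x|$ for the $\ell^\infty$ norm of $x$, and
measure distances and diameters in this norm. Let $e_1,\dots,e_d$ be the coordinate
vectors, $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$ and $B(r)=B(0,r)$. The $\ell^1$ ball in
$\Z^d$ of radius $r$ about the origin is $B_1(r)$.

A \emph{$*$-path} is a finite sequence of sites in which consecutive terms are at
distance at most 1. For an integer $M\ge1$, it is an \emph{$M$-crossing around $w$}
if it visits sites $x,x'$ with $|x-w|<M$ and $|x'-w|\ge2M$. Let $\Cr(M)$ be the
event that $\xi\equiv1$ on some $M$-crossing around the origin.

For $x\in\Z^d$, we obtain $[x/M]\in\Z^d$ by rounding each coordinate of $x/M$
towards zero. The map $x\mapsto[x/M]$ sends $*$-paths to $*$-paths, and
\begin{equation}\label{eq:round}
\big|[x/M]\big|=\lfloor|x|/M\rfloor,\qquad\big|x-M[x/M]\big|<M.
\end{equation}

\subsection{Random walk facts}

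Let $(X_t)$ be the random walk started at 0 that jumps at rate one according to the
symmetric kernel
\[
q(x,y)=\frac{\mathbf 1\{y-x\in B_1(R)\setminus\{0\}\}}{|B_1(R)|-1},
\]
and let $p_t(x,y)$ be its transition probabilities. The next two bounds are
standard. We give the proof because the dependence on $R$ matters.

\begin{lemma}
For all $x,y\in\Z^d$ and $r>0$,
\begin{align}
p_t(x,y)&\le Ct^{-d/2},&&t>0,\label{eq:heat}\\
\PP\Big[\max_{s\le t}|X_s|\ge r\Big]&\le2d\exp\Big(1-\frac{r}{R\sqrt t}\Big),
&&t\ge1.\label{eq:exit}
\end{align}
\end{lemma}

\begin{proof}
For $w\in[-\pi,\pi]^d$ put $\psi(w)=\sum_xq(0,x)(1-\cos(w\cdot x))$. Summing the
inequality
\[
1-\cos w_j\le2\big(1-\cos(w\cdot x)\big)+2\big(1-\cos(w\cdot(x+e_j))\big)
\]
over $x\in B_1(R-1)$ gives $|B_1(R-1)|\,(1-\cos w_j)\le4|B_1(R)|\,\psi(w)$. Since
$|B_1(R)|\le(2d+1)|B_1(R-1)|$, it follows that $\psi(w)\ge c|w|^2$. By Fourier
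inversion, $p_t(x,y)\le\int_{[-\pi,\pi]^d}e^{-t\psi(w)}\dd w\le Ct^{-d/2}$.

Next let $\lambda=1/(R\sqrt t)$. As $\cosh u-1\le u^2$ for $|u|\le1$, we have
$\EE[e^{\pm\lambda X_t\cdot e_j}]\le\exp(t\lambda^2R^2)=e$. Doob's maximal
inequality, applied for each $j$ and each sign, gives \eqref{eq:exit}.
\end{proof}

The matrix product $p_tq$ is the symmetric kernel of a walk that runs for time $t$
and makes one additional jump. For a finite set $U\subset\Z^d$, define
\begin{equation}\label{eq:kappa}
b_U(t)=\sup_{y\in\Z^d}\sum_{u\in U}(p_tq)(u,y)\in[0,1],\qquad
\kappa(U)=\int_0^\infty b_U(t)\dd t.
\end{equation}

\begin{definition}
Let $D\ge1$. A finite set $U\subset\Z^d$ is \emph{$D$-sparse} if, for every real
$r\ge1$, each subset of $U$ of diameter at most $2r$ has at most $Dr^{1/(8d)}$
points.
\end{definition}

\begin{lemma}
If $U$ is $D$-sparse, then
\begin{equation}\label{eq:sparse}
b_U(t)\le CD\,(R^2+t)^{\frac18-\frac d2},\qquad t\ge0.
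\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ and put $s=R^2+t\ge1$. By \eqref{eq:heat} and the bound $q\le CR^{-d}$,
every entry of $p_tq$ is at most $C\min\{t^{-d/2},R^{-d}\}\le Cs^{-d/2}$. Hence the
points of $U\cap B(y,s^d)$, of which there are at most $Ds^{1/8}$, contribute at
most $CDs^{1/8-d/2}$ to the sum in \eqref{eq:kappa}. Under the law
$(p_tq)(\cdot,y)$, the mean distance from $y$ is at most $R(1+t)\le s^{3/2}$. By
Markov's inequality, the other points of $U$ contribute at most
$s^{3/2-d}\le s^{-d/2}$.
\end{proof}

\section{Voter model: coalescing walks and duality}\label{s:voter}

We recall the usual dual description of $\mu_\alpha$; see
\cite[Sections III.6 and V.1]{Lig85}. Independently for each ordered pair $(x,y)$,
draw arrows from $x$ to $y$ at the times of a Poisson process of rate $q(x,y)$. Let
$(Y^x_t)_{t\ge0}$ start at $x$ and follow every arrow that leaves its current
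position. These walks have transition probabilities $p_t$. They are independent
until they meet, and they stay together afterwards. For finite $A$, let
$\mathcal N_\infty(A)=\lim_{t\to\infty}|\{Y^x_t:x\in A\}|$.

A sample from $\mu_\alpha$ is obtained by giving an independent Bernoulli($\alpha$)
opinion to each class of sites whose walks eventually coalesce. In particular,
$1-\xi$ has law $\mu_{1-\alpha}$ if $\xi$ has law $\mu_\alpha$, and
\begin{equation}\label{eq:dual}
\mu_\alpha[\xi\equiv1\text{ on }A]=\EE\big[\alpha^{\mathcal N_\infty(A)}\big].
\end{equation}
Stationarity takes the following form. If $\eta$ has law $\mu_\alpha$ and is
independent of the arrows, then for every $T\ge0$,
\begin{equation}\label{eq:stat}
\big(\eta(Y^x_T)\big)_{x\in\Z^d}\quad\text{has law }\mu_\alpha.
\end{equation}

\section{Crossings and renormalization, $\boldsymbol{d\ge3}$}\label{s:first}

\subsection{A crossing estimate that implies phase transition}

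Set $\ell=2^{8d}$. Under the hypotheses of either theorem, we will find
$\alpha_0>0$ and an integer $L\ge1$ such that, with $L_N=L\ell^N$,
\begin{equation}\label{eq:goal}
\mu_{\alpha_0}[\Cr(L_N)]\le2^{-2^N},\qquad N\ge1.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:high} and \ref{thm:spread}, given \eqref{eq:goal}]
If the origin belongs to an infinite cluster of 1's, then $\Cr(L_N)$ occurs for
every $N$. So $\mu_{\alpha_0}[\Perc]=0$ by translation invariance, and
$\alpha_c\ge\alpha_0$.

For the upper bound, consider the plane $\Z e_1+\Z e_2$. If it contains no infinite
nearest-neighbour cluster of 1's, then each finite square in it is surrounded by a
$*$-connected circuit of 0's \cite[Corollary 2.2]{Ke82}. Fix $M\ge1$. A circuit
surrounding the square $[-L_M,L_M]^2$ contains sites $me_1$ and $-m'e_1$ with
$m,m'>L_M$. Choose $N\ge M$ with $L_N<m\le L_{N+1}$, and let
$j=\lceil m/L_N\rceil\in\{2,\dots,\ell\}$. The circuit is then an $L_N$-crossing
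around $jL_Ne_1$. Exchanging 0's and 1's, we get
\[
\mu_{1-\alpha_0}[\Perc^c]\le\sum_{N\ge M}\ell\,\mu_{\alpha_0}[\Cr(L_N)]
\stackrel{\eqref{eq:goal}}{\le}\ell\sum_{N\ge M}2^{-2^N}.
\]
Letting $M\to\infty$ shows that $\alpha_c\le1-\alpha_0$.
\end{proof}

\subsection{Sparse subsets of a crossing}

The following sets are the sets of leaves of the tree embeddings of \cite{Ra15}.
Let $\Lambda_0=\{\{0\}\}$, and let $\Lambda_{N+1}$ consist of all sets
\begin{equation}\label{eq:halves}
(A+\ell^Nz)\cup(A'+\ell^Nz'),\qquad A,A'\in\Lambda_N,\quad z,z'\in\Z^d,\quad
|z|=\ell,\quad|z'|=2\ell.
\end{equation}

\begin{lemma}\label{lem:renorm}
Let $C_0=(4\ell+1)^{2d}$. For every $N\ge0$:
\begin{enumerate}[(i)]
\item $|\Lambda_N|\le C_0^{2^N-1}$;
\item every $\ell^N$-crossing around $0$ visits all sites of some $A\in\Lambda_N$;
\item every $A\in\Lambda_N$ is $2$-sparse and consists of $2^N$ points at mutual
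distances at least $\ell/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $|\Lambda_{N+1}|\le C_0|\Lambda_N|^2$.

Part (ii) is clear for $N=0$. An $\ell^{N+1}$-crossing around $0$ visits sites
$x,x'$ with $|x|=\ell^{N+1}$ and $|x'|=2\ell^{N+1}$. Put $z=[x/\ell^N]$ and
$z'=[x'/\ell^N]$. By \eqref{eq:round}, $|z|=\ell$ and $|z'|=2\ell$, and the path is
an $\ell^N$-crossing around both $\ell^Nz$ and $\ell^Nz'$. So (ii) follows by
induction.

For (iii), induction shows that the members of $\Lambda_N$ lie in $B(3\ell^N)$. The
two halves in \eqref{eq:halves} are therefore at distance at least
$\ell^{N+1}-6\ell^N\ge\ell^{N+1}/2$. This gives the cardinality and the separation.
Given $r\ge1$, choose $j\ge1$ with $\ell^{j-1}\le r<\ell^j$. If $N\ge j$, a subset
of \eqref{eq:halves} of diameter at most $2r<\ell^{j+1}/2$ lies in one of the two
halves. Iterating, we see that such a subset of a member of any $\Lambda_N$ has at
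most $2^j=2(\ell^{j-1})^{1/(8d)}\le2r^{1/(8d)}$ points.
\end{proof}

\section{Factorial moments and the spread-out model, $\boldsymbol{d\ge3}$}
\label{s:spread}

The main estimate of the paper is the following.

\begin{proposition}\label{prop:moment}
For all $R\ge1$, $\alpha\in[0,1]$, $k\ge1$ and finite $U\subset\Z^d$,
\begin{equation}\label{eq:moment}
\int(\xi(U))_k\dd\mu_\alpha\le\big(\alpha|U|+k\,\kappa(U)\big)^k.
\end{equation}
\end{proposition}

We first use it to finish the proof of Theorem \ref{thm:spread}.

\begin{proof}[Proof of \eqref{eq:goal} for $d\ge3$ and large $R$]
Take $L=1$ and $\alpha_0=1/(4eC_0)$. Let $A\in\Lambda_N$ and $n=|A|=2^N$.
Integrating \eqref{eq:sparse} gives $\kappa(A)\le CR^{9/4-d}$, so
$\kappa(A)\le\alpha_0$ for all $R\ge R_0(d)$. Now $(\xi(A))_n$ equals $n!$ if
$\xi\equiv1$ on $A$, and vanishes otherwise. Therefore
\[
\mu_{\alpha_0}[\xi\equiv1\text{ on }A]\stackrel{\eqref{eq:moment}}{\le}
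\frac{(2\alpha_0n)^n}{n!}\le(2e\alpha_0)^n=(2C_0)^{-n}.
\]
By Lemma \ref{lem:renorm}(i) and (ii), summing over $A\in\Lambda_N$ gives
\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
We may assume $\kappa(U)<\infty$. For $\mathbf x=(x_1,\dots,x_k)\in(\Z^d)^k$, let
$f_k(\mathbf x)=\mu_\alpha[\xi(x_1)=\dots=\xi(x_k)=1]$ if the $x_i$ are distinct,
and $f_k(\mathbf x)=0$ otherwise. Write $\mathbf x^{(i)}$ for $\mathbf x$ with its
$i$th entry deleted.

Let $k\ge2$, and start coalescing walks from distinct sites $x_1,\dots,x_k$. Up to
the time $\tau$ of their first collision, they can be realized as independent walks
$\mathbf X_t=(X^1_t,\dots,X^k_t)$. Before $\tau$, walk $i$ jumps onto walk $j$ at
rate $q(X^i_t,X^j_t)$, and this jump leaves $k-1$ walks at the distinct sites
$\mathbf X^{(i)}_t$. By \eqref{eq:dual} and the strong Markov property,
\[
f_k(\mathbf x)=\alpha^k\,\PP[\tau=\infty]+\sum_{i\ne j}\int_0^\infty
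\EE\Big[\mathbf 1\{\tau>t\}\,q(X^i_t,X^j_t)\,f_{k-1}(\mathbf X^{(i)}_t)\Big]\dd t,
\]
where the sum is over ordered pairs. Dropping both restrictions on $\tau$, we get
\begin{equation}\label{eq:collision}
f_k(\mathbf x)\le\alpha^k+\sum_{i\ne j}\int_0^\infty\sum_{\mathbf y\in(\Z^d)^k}
q(y_i,y_j)\,f_{k-1}(\mathbf y^{(i)})\prod_{h=1}^kp_t(x_h,y_h)\dd t.
\end{equation}
This also holds, trivially, when the $x_i$ are not distinct.

Put $a=\alpha|U|$, and for $s\ge0$ and $k\ge1$ define
\[
\varphi_s(x)=\sum_{u\in U}p_s(u,x),\qquad
m_k(s)=\sum_{\mathbf x}f_k(\mathbf x)\prod_{h=1}^k\varphi_s(x_h),\qquad
K(s)=\int_s^\infty b_U(t)\dd t.
\]
The left-hand side of \eqref{eq:moment} is $m_k(0)$, and $K(0)=\kappa(U)$. So it is
enough to show that
\begin{equation}\label{eq:induction}
m_k(s)\le\big(a+kK(s)\big)^k\qquad\text{for all }s\ge0.
\end{equation}

We use induction on $k$. Since $\sum_x\varphi_s(x)=|U|$, we have $m_1(s)=a$. For
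$k\ge2$, multiply \eqref{eq:collision} by $\prod_h\varphi_s(x_h)$ and sum over
$\mathbf x$. This turns $\alpha^k$ into $a^k$, and $\prod_hp_t(x_h,y_h)$ into
$\prod_h\varphi_{s+t}(y_h)$. In the term indexed by $(i,j)$, sum over $y_i$ first.
The factor $f_{k-1}(\mathbf y^{(i)})$ does not involve $y_i$, and by
\eqref{eq:kappa},
\[
\sum_{y_i}\varphi_{s+t}(y_i)\,q(y_i,y_j)\le b_U(s+t)\qquad\text{for every }y_j.
\]
The sum over the remaining variables is then $m_{k-1}(s+t)$. Hence
\begin{align*}
m_k(s)&\le a^k+k(k-1)\int_s^\infty b_U(t)\,m_{k-1}(t)\dd t\\
&\le a^k+k(k-1)\int_s^\infty b_U(t)\big(a+(k-1)K(t)\big)^{k-1}\dd t
=\big(a+(k-1)K(s)\big)^k.
\end{align*}
The second inequality is the induction hypothesis, and the equality holds because
$K'=-b_U$ and $K(\infty)=0$. This proves \eqref{eq:induction}.
\end{proof}

\section{Model with arbitrary range, $\boldsymbol{d\ge5}$}\label{s:high}

In this section we finish the proof of Theorem \ref{thm:high}. Fix $d\ge5$ and
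$R\ge1$. For a large integer $L$, set
\begin{equation}\label{eq:param}
T=L^{19/10},\qquad\alpha_0=L^{-d},\qquad Q_z=B(Lz,3L)\quad(z\in\Z^d).
\end{equation}
Let $\eta$ have law $\mu_{\alpha_0}$ and be independent of the arrows, and put
$\xi(x)=\eta(Y^x_T)$. By \eqref{eq:stat}, $\xi$ also has law $\mu_{\alpha_0}$. Let
$G_z$ be the event that $\xi\equiv1$ on some $*$-path in $B(Lz,2L)$ whose endpoints
are at distance at least $L$ from each other.

\begin{lemma}\label{lem:boxes}
The following holds if $L$ is large enough, depending on $d$ and $R$ only. For
every finite $A\subset\Z^d$ such that the boxes $Q_z$, $z\in A$, are disjoint,
\begin{equation}\label{eq:boxes}
\PP\Big[\bigcap_{z\in A}G_z\,\Big|\,\eta\Big]\le
\prod_{z\in A}\Big(CT^{-d/2}\big(1+\eta(Q_z)\big)^2\Big).
\end{equation}
\end{lemma}

We derive \eqref{eq:goal} from the lemma and then prove the lemma.

\begin{proof}[Proof of \eqref{eq:goal} for $d\ge5$ and $R\ge1$]
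Let $N\ge1$ and $n=2^N$. Suppose that $\xi\equiv1$ on an $L_N$-crossing $\gamma$
around $0$. By \eqref{eq:round}, the image of $\gamma$ under $x\mapsto[x/L]$ is an
$\ell^N$-crossing around $0$. Lemma \ref{lem:renorm}(ii) then provides
$A\in\Lambda_N$ such that $\gamma$ visits $B(Lz,L)$ for every $z\in A$. The
diameter of $\gamma$ exceeds $4L$, so $\gamma$ is not contained in $B(Lz,2L)$, and
hence $G_z$ occurs. By Lemma \ref{lem:renorm}(i),
\begin{equation}\label{eq:union}
\mu_{\alpha_0}[\Cr(L_N)]\le C_0^n\max_{A\in\Lambda_N}\PP\Big[\bigcap_{z\in A}G_z\Big].
\end{equation}

Fix $A\in\Lambda_N$ and let $U=\bigcup_{z\in A}Q_z$. By Lemma
\ref{lem:renorm}(iii), the boxes in this union are disjoint, and the dilated set
$LA$ is $2$-sparse. Being a union of $|B(3L)|\le(7L)^d$ translates of $LA$, the set
$U$ is $2(7L)^d$-sparse, and $\alpha_0|U|\le7^dn$. Using $b_U\le1$ on $[0,L^2]$, we
get
\begin{equation}\label{eq:kappaU}
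\kappa(U)\stackrel{\eqref{eq:sparse}}{\le}
L^2+CL^d\int_{L^2}^\infty t^{\frac18-\frac d2}\dd t\le CL^{9/4}.
\end{equation}
Every integer $m\ge0$ satisfies $m\le k+((m)_k)^{1/k}$. Taking $k=2n$ and
$m=\eta(U)$, and applying Minkowski's inequality, we find
\begin{equation}\label{eq:norm}
\EE\Big[\Big(1+\frac{\eta(U)}n\Big)^{2n}\Big]^{\frac1{2n}}
\stackrel{\eqref{eq:moment}}{\le}3+\frac{\alpha_0|U|}n+2\kappa(U)
\stackrel{\eqref{eq:kappaU}}{\le}CL^{9/4}.
\end{equation}
The inequality of arithmetic and geometric means gives
$\prod_{z\in A}(1+\eta(Q_z))\le(1+\eta(U)/n)^n$. Therefore
\begin{equation}\label{eq:final}
\PP\Big[\bigcap_{z\in A}G_z\Big]\stackrel{\eqref{eq:boxes},\eqref{eq:norm}}{\le}
\big(CT^{-d/2}L^{9/2}\big)^n\stackrel{\eqref{eq:param}}{\le}\big(CL^{-1/4}\big)^n,
\end{equation}
since $T^{-d/2}\le L^{-19/4}$ for $d\ge5$. Choose $L$ so large that Lemma
\ref{lem:boxes} applies and $CL^{-1/4}\le1/(2C_0)$. Then \eqref{eq:union} and
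\eqref{eq:final} give \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boxes}]
We regard $\eta$ as fixed, so that all probabilities refer to the arrows. Following
\cite[Section 6]{RV17}, we consider two events:
\begin{itemize}
\item $E_z$: there are $x\in B(Lz,2L)$ and $t\le T$ with $|Y^x_t-x|\ge L/2$;
\item $F_z$: there are $x,y\in B(Lz,2L)$ with $|x-y|=1$ such that $Y^x_T$ and
$Y^y_T$ are distinct sites of $Q_z$, and $\eta$ equals 1 at both.
\end{itemize}
Suppose that $G_z$ occurs and $E_z$ does not. The map $x\mapsto Y^x_T$ sends the
path in the definition of $G_z$ into $\{u\in Q_z:\eta(u)=1\}$. It takes different
values at the two endpoints, hence also at some two consecutive sites. This shows
that $G_z\subseteq E_z\cup F_z$.

A walk started at $x\in B(Lz,2L)$, and stopped when its distance from $x$ first
becomes at least $L/2$, depends only on the arrows that leave sites of $Q_z$. These
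arrows thus determine whether $E_z$ occurs and, if it does not, whether $F_z$
occurs. Consequently the events $E_z\cup F_z$, $z\in A$, are independent, and it
suffices to bound the probability of each.

By \eqref{eq:exit}, if $L$ is large enough in terms of $d$ and $R$,
\[
\PP[E_z]\le CL^d\exp\Big(-\frac{L^{1/20}}{2R}\Big)\le T^{-d/2}.
\]
Two walks are independent until they meet, so
$\PP[Y^x_T=u,\,Y^y_T=v]\le p_T(x,u)\,p_T(y,v)$ whenever $u\ne v$. It follows that
\[
\PP[F_z]\le\sum_{u,v\in Q_z}\eta(u)\eta(v)\sum_{x\in\Z^d}p_T(x,u)
\sum_{y:\,|y-x|=1}p_T(y,v)\stackrel{\eqref{eq:heat}}{\le}CT^{-d/2}\eta(Q_z)^2,
\]
where we also used $\sum_xp_T(x,u)=1$. Adding the two bounds and multiplying over
$z\in A$ gives \eqref{eq:boxes}.
\end{proof}

\section{Concluding remarks}

\begin{remark}
It is explained in \cite[Section 7]{RV17} that the annihilation method is too weak
for Theorem \ref{thm:high}. Informally, an annihilation removes two walks at the
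cost of one collision. In \eqref{eq:collision} a collision removes only one walk,
so each of the $k$ walks contributes its own factor to \eqref{eq:moment}. This is
why a single estimate serves for both theorems.
\end{remark}

\begin{remark}
The assumption $d\ge5$ enters only in the last inequality of \eqref{eq:final}. Our
exponents were chosen for convenience, but even with $T$ and $\kappa(U)$ both of
order $L^2$, the factor $T^{-d/2}\kappa(U)^2$ would be of order $L^{4-d}$. Like
\cite{RV17}, the argument therefore does not cover $d\in\{3,4\}$ with small $R$.
\end{remark}

\end{document}
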